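\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{Sublemma}[theorem]
\numberwithin{equation}{section}

\newcommand{\ba}{\backslash}
\newcommand{\si}{\operatorname{si}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\la}{\lambda}

\begin{document}
\title[On contracting elements of a flat.]
{On contracting elements of a flat from a 3-connected matroid.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35}
\keywords{matroid, 3-connected, flat, hyperplane, splitter theorem}

\begin{abstract}
Call an element $e$ of a 3-connected matroid $M$ contractible if the
simplification of $M/e$ is 3-connected. Hall determined the hyperplanes
that have no contractible element. We extend this theorem to flats of any
codimension $k\geq1$ whose contractible elements have any rank $c$,
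obtaining a rank inequality that is best possible for every pair $(k,c)$.
We also determine exactly when a hyperplane has a contractible element
whose contraction keeps a prescribed 3-connected minor.
\end{abstract}
\maketitle

\section{Introduction.}

Inductive arguments on 3-connected matroids often need an element that can
be contracted without loss of connectivity and that lies in a prescribed
set. We call an element $e$ of a 3-connected matroid $M$
\textit{contractible} if $\si(M/e)$, the simplification of $M/e$, is
3-connected. Such elements are also known as vertically contractible. In
rank at most three every element is contractible, so the questions below
concern matroids of rank at least four.

Oxley, Semple and Whittle~\cite{basis} studied removable elements relative
to a basis, and Hall and Mayhew~\cite{cocircuit} studied contractible
elements of a cocircuit. Both papers allow a 3-connected minor to be
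retained. For hyperplanes, Hall~\cite{hall} proved the following. Here
$\tilde K_{3,n}$ is $K_{3,n}$ together with a triangle on a vertex class of
size three.

\begin{theorem}[Hall]\label{hall}
A 3-connected matroid $M$ of rank at least four has a hyperplane with no
contractible element if and only if $M\cong M^*(\tilde K_{3,n})$ for some
$n\geq2$.
\end{theorem}

The range is given as $n\geq3$ in \cite{hall}, but $n=2$ must be included:
the two triangles of the triangular prism form such a hyperplane.

A second line of work counts contractible elements without prescribing
their position; see Ando, Enomoto and Saito~\cite{aes} for graphs, and
Wu~\cite{wu}, Whittle~\cite{whittle} and Costalonga~\cite{costalonga} for
matroids. The same obstruction appears in both settings. A
\textit{filament} is a line $L$, with $|L|\geq3$, such that for each
$y\in L$ there is a cocircuit $(L-y)\cup w_y$. Its \textit{hull} is
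$\{w_y:y\in L\}$. These names are Costalonga's; the structure is a
segment-cosegment pair in the sense of \cite{cocircuit}. No element of a
filament is contractible, and the hyperplanes in Theorem~\ref{hall} are
unions of filaments. Costalonga showed that if $N$ is a simple 3-connected
minor of $M$ and $d=r(M)-r(N)\geq2$, then there are at least
$\lceil d/2\rceil+1$ mutually skew sets, each a contractible element or a
filament, and each of which can be contracted while keeping an $N$-minor.

Our main theorem counts contractible elements inside an arbitrary proper
flat $F$. The \textit{codimension} of $F$ is $r(M)-r(F)$.

\begin{theorem}\label{main}
Let $M$ be a 3-connected matroid of rank at least four. Let $F$ be a
non-empty flat of codimension $k\geq1$ that is not a union of filaments.
Let $c$ be the rank of the set of contractible elements in $F$, let $f$ be
the number of filaments contained in $F$, and let $\kappa$ be the number of
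components of $M|F$ that are not filaments. Then $k+c\geq2$, and
\[
r(F)-2f\leq
\begin{cases}
2 &\text{if $k+c=2$;}\\
\kappa+2k-3 &\text{if $k\geq3$ and $c=0$;}\\
\kappa+2(k+c)-4 &\text{if $k+c\geq3$ and $c\geq1$.}
\end{cases}
\]
Equality is attained for every pair $(k,c)$ with $k\geq1$ and $k+c\geq2$.
\end{theorem}

The assertion $k+c\geq2$ corresponds to Hall's theorem. Already for
hyperplanes the remaining assertions say much more. A hyperplane $H$ that
contains no filament has at least two contractible elements, and it has at
least $r(M)/2$ independent ones if $M|H$ is connected. The term $\kappa$
cannot be dropped: when $k+c=3$ there are independent flats of arbitrarily
large rank.

We also obtain the splitter version of Theorem~\ref{hall}, with an exact
description of the exceptions. An element $e$ is \textit{$N$-contractible}
if $M/e$ has an $N$-minor; no connectivity is implied.

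\begin{theorem}\label{splitter}
Let $M$ be a 3-connected matroid of rank at least four with a simple
3-connected minor $N$. Let $H$ be a hyperplane whose set $S$ of
$N$-contractible elements is non-empty. Let $C=E(M)-H$, and let $\Lambda$
be the union of the filaments with hull $C$. Then there is no $h\in H$ for
which $\si(M/h)$ is 3-connected with an $N$-minor if and only if $r(C)=3$
and either
\[
S\subseteq\Lambda\qquad\text{or}\qquad
S\subseteq\cl(C\cup\Lambda)\neq E(M).
\]
\end{theorem}

In particular, the desired element exists whenever $r(C)\geq4$. For general
flats we have the following count.

\begin{theorem}\label{splitcount}
Let $M$ and $N$ be as in Theorem~\ref{splitter}. Let $F$ be a flat of
codimension $k\geq1$ whose set $S$ of $N$-contractible elements is
non-empty. Suppose that $S$ contains $f$ filaments and meets $\omega$
components of $M|F$, and that the contractible elements in $S$ have rank
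$c$. Then
\[
r(S)-2f\leq\omega+2(k+c)-1.
\]
\end{theorem}

Section~2 collects facts on 3-separations and filaments. In Section~3 we
build a flat one rank at a time and bound the number of steps. Section~4
proves the theorems and gives the extremal examples. Our proofs do not use
Theorem~\ref{hall}. Undefined terminology follows Oxley~\cite{oxley}, and
we omit the braces around singletons.

\section{Preliminaries.}

From now on, $M$ is a 3-connected matroid on $E$ with $r(M)\geq4$. We write
$\la(X)=r(X)+r(E-X)-r(M)$ and $\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)$. A
\textit{separator} is a union of components. A line is \textit{long} if it
has at least three elements. A cocircuit that meets a line contains all but
at most one of its elements. We use the standard fact, known as uncrossing,
that if $\la(X),\la(Y)\leq2$ and $|X\cap Y|\geq2$, then
$\la(X\cup Y)\leq2$.

It is convenient to let the sides of a separation overlap. When
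$A\cup B=E$, put $o(A,B)=r(A)+r(B)-r(M)$. If neither $A$ nor $B$ spans,
then both $A$ and $E-A$ contain cocircuits, so $o(A,B)\geq\la(A)\geq2$.
Hence, in all cases,
\begin{equation}\label{order}
o(A,B)\geq\min\{2,r(A),r(B)\}.
\end{equation}
It follows that every cocircuit has rank at least three, and that no plane
contains two cocircuits.

A \textit{lobe} is a non-empty, non-spanning set $X$ such that $E-X$ is a
flat and $\la(X)\leq2$. Its \textit{boundary} is $\partial X=\cl(X)-X$. A
lobe is a union of cocircuits, it has $\la(X)=2$, and both it and its
complement have rank at least three. The rank-3 lobes are precisely the
rank-3 cocircuits, and no other lobe is a cocircuit.

\begin{lemma}\label{makelobe}
Suppose that $A\cup B=E$, $o(A,B)\leq2$ and $3\leq r(A)<r(M)$. Then
$E-\cl(B)$ is a lobe with closure $\cl(A)$.
\end{lemma}
\begin{proof}
The set $B$ does not span, so $X=E-\cl(B)$ is a non-empty subset of $A$.
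Thus $2\leq o(X,\cl(B))\leq o(A,B)\leq2$, which gives $\la(X)=2$ and
$r(X)=r(A)$.
\end{proof}

In particular, each lobe $X$ has an \textit{opposite} lobe $X'=E-\cl(X)$,
with $\cl(X')=E-X$ and $\partial X'=\partial X$. Every long line, and every
line meeting $\partial X$, lies in $\cl(X)$ or in $\cl(X')$.

It is well known that $e$ is non-contractible if and only if $E-e$ has a
partition $(A,B)$ with $\la(A)=\la(B)=2$, $r(A),r(B)\geq3$ and
$e\in\cl(A)\cap\cl(B)$; see \cite[Section~2]{elastic}. By
Lemma~\ref{makelobe}, \textit{an element is non-contractible if and only if
it lies in the boundary of a lobe.}

The next two lemmas are versions of known facts; compare
\cite[Section~2]{elastic} and \cite[Lemma~3.8]{whittle}.

\begin{lemma}\label{coloop}
If $\la(X)\leq2$ and $e\in\cl(X)-X$, then $M|(X\cup e)$ has at most one
coloop.
\end{lemma}
\begin{proof}
Suppose that $u$ and $v$ are distinct coloops. Both $(X\cup e)-\{u,v\}$ and
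$E-X$ contain $e$, so their union has rank at most
$r(X)-2+r(E-X)-1<r(M)$. Then $\{u,v\}$ contains a cocircuit, a
contradiction.
\end{proof}

\begin{lemma}\label{plane}
Let $X$ be a rank-3 lobe, let $Z$ be a lobe, and let
$z\in X\cap\partial Z$. Then $\cl(X)\cap\cl(Z)$ and $\cl(X)\cap\cl(Z')$ are
lines that meet in $z$ and have union $\cl(X)$. Every long line meeting $X$
is one of these two, and so contains $z$.
\end{lemma}
\begin{proof}
The two sets are flats that contain $z$ and cover $\cl(X)$. If
$\cl(X)\subseteq\cl(Z)$, then $Z'$ lies in the hyperplane $E-X$, contrary
to $z\in\cl(Z')$. By symmetry both flats have rank at most two, so they are
distinct lines. A long line meeting the cocircuit $X$ lies in $\cl(X)$, and
so has two elements on one of them.
\end{proof}

Suppose that $L$ is a line, $z\in L$, and $T=(L-z)\cup w$ is a cocircuit.
Then $L$ is long and $w\notin L$, so $w$ is contractible by
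Lemma~\ref{plane}. If, in addition, $L\cup w$ is a flat, we call $T$ a
\textit{thin} lobe with \textit{tip} $w$. In this case $\partial T=\{z\}$,
and every triangle meeting $T$ lies in $L$. Thus \textit{a tip is
contractible and lies in no triangle.}

\begin{lemma}\label{filament}
Let $L$ be a filament, with cocircuits $T_y=(L-y)\cup w_y$.
\begin{itemize}
\item[(i)] The elements $w_y$ are distinct and uniquely determined.
\item[(ii)] If $u$ and $v$ are distinct elements of the hull, then $L$ is a
separator of $M\ba\{u,v\}$.
\item[(iii)] Each $T_y$ is a thin lobe with tip $w_y$.
\item[(iv)] Any three elements of the hull form a triad, and $M/L$ is
3-connected.
\end{itemize}
\end{lemma}
\begin{proof}
No plane contains two cocircuits, so $w_x\notin\cl(T_y)$ for $x\neq y$. If
there were two choices for $w_y$, then eliminating an element of $L-y$
would give a cocircuit that avoids $L$ and has at most two elements. This
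proves (i). The set $L\cup\{u,v\}$ contains two cocircuits, while
$E-\{u,v\}$ spans, and (ii) follows. By (ii), $L$ is a separator of the
plane $\cl(T_y)$, which gives (iii). Part (iv) is proved in
\cite[Section~3]{cocircuit}.
\end{proof}

\begin{lemma}\label{lift}
Let $L$ be a filament and suppose that $r(M)\geq6$. Then every contractible
element of $M/L$ is contractible in $M$.
\end{lemma}
\begin{proof}
Let $e\notin L$ be non-contractible in $M$. There are proper flats $A$ and
$B$ with $A\cup B=E$, $o(A,B)\leq2$, $L\subseteq A$ and $e\in A\cap B$.
Choose them with $r(A)$ maximum, and suppose that $r(A)\leq4$. The hull
contains a cocircuit of $M/L$, so its union with $L$ has rank at least
five. Hence some $w_y$ is outside $A$. Now the flats $\cl(A\cup w_y)$ and
$B-T_y$ contradict our choice. Therefore $r(A)\geq5$, and
Lemma~\ref{makelobe}, applied to $A-L$ and $B-L$ in $M/L$, gives a lobe of
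$M/L$ with $e$ in its boundary.
\end{proof}

A line $L$ is \textit{special} if there are a rank-3 lobe $X$, an element
$e\in\partial X$ and a non-contractible element $z\in X$ such that
$L=\cl(\{e,z\})$. We call $(X,e,z)$ a \textit{witness} for $L$. To describe
special lines we need a result of Drummond, Gershkoff, Jowett, Semple and
Singh~\cite[Section~4]{elastic}; see also \cite[Lemma~3.2]{hall}.

\begin{lemma}\label{segment}
Let $A\cup w$ be a rank-3 cocircuit with $r(A)=2$. If $y_1$ and $y_2$ are
distinct non-contractible elements of $A$, then there are elements $w_1$
and $w_2$ such that $(\cl(A)-y_i)\cup w_i$ is a cocircuit for $i=1,2$.
\end{lemma}

\begin{lemma}\label{special}
Let $(X,e,z)$ be a witness for a special line $L$.
\begin{itemize}
\item[(i)] The line $L$ is long, $L-e\subseteq X$, and every element of
$X-L$ is contractible.
\item[(ii)] If $u\in X-L$ lies in no triangle, then $X=(L-e)\cup u$.
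\item[(iii)] Either $L$ is a filament or $L$ has a contractible element.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{plane}, $\cl(X)$ is the union of $L$ and a second line $L^+$
through $z$. The cocircuit $X$ contains $L-e$ and is not contained in
$L^+$, so $L$ is long. By the same lemma, each non-contractible element of
$X$ lies on every long line meeting $X$. This gives (i). If $L^+$ is long,
then (ii) is vacuous and the elements of $L-\{e,z\}$ are contractible.
Otherwise $X=(L-e)\cup u$ for some $u$, and (iii) follows from
Lemma~\ref{segment}.
\end{proof}

\begin{lemma}\label{minor}
Let $N$ be a simple 3-connected minor of $M$, and let $e$ be
$N$-contractible.
\begin{itemize}
\item[(i)] If $e$ is non-contractible, then $e\in\partial X$ for some lobe
$X$ all of whose elements are $N$-contractible.
\item[(ii)] If $L$ is a line through $e$ and $(L-e)\cup w$ is a cocircuit,
then every element of $L\cup w$ is $N$-contractible.
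\end{itemize}
\end{lemma}
\begin{proof}
If $|E(N)|\leq3$, then $N$ is a minor of $U_{2,3}$ and every element is
$N$-contractible. Assume that $|E(N)|\geq4$, and fix a copy of $N$ in
$M/e$. Opposite lobes with $e$ in their boundary are disjoint 2-separating
sets of $M/e$, so one of them, $X$, has at most one element of this copy.
Write $M/e=M_1\oplus_2M_2$ with $E(M_1)=X\cup p$. Then $M_2$ has an
$N$-minor. As $E-X$ is closed, no $x\in X$ is parallel to $p$, so $M/e/x$
has an $M_2$-minor. This proves (i), which also appears in
\cite[Section~2]{cocircuit}.

For (ii), let $y\in L-e$. The matroid $M/e\ba(L-\{e,y\})$ has an $N$-minor,
and in it $\{y,w\}$ is a union of cocircuits. Since $N$ is cosimple, either
$y$ or $w$ may be contracted.
\end{proof}

\section{Some lemmas on flats.}

Throughout this section $F$ is a flat of codimension $k\geq1$, and $C=E-F$.
We first show how to pass from a lobe to a smaller one. This follows the
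method of minimal vertical 3-partitions used in \cite{basis,hall}.

\begin{lemma}\label{cross}
Let $X$ be a lobe and let $z\in X$ be non-contractible. Then one of the
following holds:
\begin{itemize}
\item[(a)] $z\in\partial Z$ for some lobe $Z\subseteq X-z$;
\item[(b)] $r(X)=3$;
\item[(c)] there is a thin lobe $(L-z)\cup w$, where $L$ is a line with
$z\in L\subseteq X$.
\end{itemize}
\end{lemma}
\begin{proof}
Assume that (a) fails. Let $A=\cl(X)$ and $B=E-X$. Let $Z_1$ and $Z_2$ be
opposite lobes with $z$ in their boundary, and let $D_i=\cl(Z_i)$. For
$\{i,j\}=\{1,2\}$, submodularity gives
\[
o(A\cap D_i,B\cup D_j)+o(A\cup D_i,B\cap D_j)\leq4.
\]
If $r(B\cap D_j)\geq2$, then the first term is at most two by
\eqref{order}. In that case $r(A\cap D_i)\leq2$, for otherwise
Lemma~\ref{makelobe} gives (a).

As $r(B)\geq3$, we may assume that $r(B\cap D_2)\geq2$, so
$r(A\cap D_1)\leq2$. If also $r(B\cap D_1)\geq2$, then $A$ is covered by
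two lines through $z$, and (b) holds. Otherwise $|B\cap D_1|\leq1$. Since
$r(D_1)\geq3$, the flat $L=A\cap D_1$ is a line and $B\cap D_1=\{w\}$ with
$w\notin L$. Thus $L\subseteq X$, and $Z_1$ is a rank-3 cocircuit that lies
in the flat $L\cup w$ and avoids $z$. Hence (c) holds.
\end{proof}

\begin{lemma}\label{descent}
Let $X$ be a lobe and let $e\in F\cap\partial X$. Let $W\subseteq F$ be a
flat containing every contractible element and every special line that lies
in $F\cap(X\cup e)$. Then:
\begin{itemize}
\item[(i)] $X$ is spanned by $X\cap(C\cup W)$.
\item[(ii)] There are a lobe $T$ and an element $y\in F\cap\partial T$ such
that either $T\subseteq X\cap(C\cup W)$, or $T$ is thin and all of its
elements except possibly the tip lie in $X\cap C$. Moreover, $y=e$ if
$X\cap F\subseteq W$, and $y\in X-W$ otherwise.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $|X|$. If $X\cap F\subseteq W$, take $T=X$. Otherwise
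let $z$ be any element of $(X\cap F)-W$. It suffices to prove (ii) and to
show that $X\cap(C\cup W)$ spans $z$. As $z$ is non-contractible,
Lemma~\ref{cross} applies. In case (a), both claims follow by induction
applied to $Z$ and $z$. Case (b) is impossible, since $\cl(\{e,z\})$ would
be a special line in $F\cap(X\cup e)$.

In case (c), either $L$ is special or all elements of $L-z$ are
contractible. So $L\subseteq F$ would imply $z\in W$. Therefore
$L-z\subseteq X\cap C$. This set spans $z$, and we may take
$T=(L-z)\cup w$ and $y=z$.
\end{proof}

We say that a coloop $w$ of $M|F$ is \textit{attached} to a component $K$
of $M/F$ if there is a cocircuit $(L-z)\cup w$, where $L$ is a line,
$z\in L$ and $L-z\subseteq K$. Such an element $w$ is contractible. It is
attached to only one component. Indeed, if there were two, then eliminating
$w$ from the corresponding cocircuits would give a cocircuit of $M$
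avoiding $F$. This cocircuit would lie in one component of $M/F$, and hence
in one line, which is impossible. For $P\subseteq E$, let $a(P)$ be the
number of elements of $P$ that are attached to a component contained in
$P$.

For $S\subseteq F$, let $\omega(S)$ be the number of components of $M|F$
that meet $S$. Let $J(S)$ be the flat spanned by the contractible elements
in $S$ and the special lines contained in $S$.

\begin{lemma}\label{start}
Let $S\subseteq F$ contain $f$ filaments, and let its set $V$ of
contractible elements have rank $c$. Let $\mathcal L$ be the set of special
lines in $S$ that are not filaments. Choose
$L_1,\dots,L_m\in\mathcal L$, with $m$ minimum, so that
$V\cup L_1\cup\dots\cup L_m$ spans every member of $\mathcal L$. Then:
\begin{itemize}
\item[(i)] Each $L_i$ has exactly one contractible element $v_i$. For
$j\neq i$, no element of $L_j-v_j$ lies in $\cl(V\cup L_i)$.
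\item[(ii)] If $(X,e,z)$ is a witness for $L_i$, then $v_j\in X$ if and
only if $j=i$.
\item[(iii)] $r(J(S))\leq c+m+2f$, and $m+a(P)\leq c$ whenever $P\cap F=S$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{special}(iii) and the minimality of $m$.
In (ii), we have $v_i\in L_i-e\subseteq X$. If $v_j\in X$, then $z\in L_j$
by Lemma~\ref{plane}, so $j=i$ by (i). Each $L_i$ adds at most one to the
rank of $V$, which gives the first inequality in (iii). By (ii) and
orthogonality, $v_1,\dots,v_m$ are distinct and independent. None of them
is a coloop of $M|F$, whereas attached elements are contractible coloops of
$M|F$. The second inequality follows.
\end{proof}

The following lemma is the core of the paper.

\begin{lemma}\label{count}
Let $P\subseteq E$, where $S=P\cap F$ is non-empty, and let
$W_0\subseteq\cl(S)$ be a flat. Suppose that
\begin{itemize}
\item[$(*)$] for every flat $W$ with $W_0\subseteq W\subsetneq\cl(S)$, some
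lobe contained in $P\cap(C\cup W)$ has an element of $S-W$ in its boundary.
\end{itemize}
Put $\varepsilon=2$ if $C\not\subseteq P$ or $\la_{M/S}(C)\geq2$, and put
$\varepsilon=0$ otherwise. Then
\[
r(S)\leq r(W_0)+2k+\omega(S)+a(P)-1-\varepsilon.
\]
\end{lemma}
\begin{proof}
Let $n=r(S)-r(W_0)$. We construct flats $W_1,\dots,W_n=\cl(S)$ in $n$
steps. At step $i$, use $(*)$ to choose $e_i\in S-W_{i-1}$ and a set $X_i$
such that
\[
X_i\subseteq P\cap(C\cup W_{i-1}),\quad \la(X_i)\leq2,\quad
e_i\in\cl(X_i),
\]
and $E-X_i$ is a flat. Take $X_i$ maximal with these properties; it may be
spanning. Put $W_i=\cl(W_{i-1}\cup e_i)$ and $Z_i=X_i\cap C$. Note that
$e_i\notin X_j$ for $j\leq i$.

For $W\subseteq F$ and $Z\subseteq C$, write
\[
\mu_W(Z)=\la_{M/W}(Z)=r(Z\cup W)-r(W)+r(E-Z)-r(M).
\]
If $W\subseteq W^+\subseteq F$, then
\begin{equation}\label{drop}
\mu_W(Z)-\mu_{W^+}(Z)=\sqcap_{M/W}(Z,W^+-W),
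\end{equation}
which is non-negative and non-decreasing in $Z$. Since
$e_i\in\cl(Z_i\cup W_{i-1})$, we have
\begin{equation}\label{step}
\begin{split}
\mu_F(Z_i)\leq\mu_{W_i}(Z_i)&=\mu_{W_{i-1}}(Z_i)-1
\leq\mu_{X_i\cap F}(Z_i)-1\\
&\leq1-\sqcap(X_i\cap F,E-X_i).
\end{split}
\end{equation}
Step $i$ has \textit{type 0} or \textit{type 1} according to the value of
$\mu_F(Z_i)$. Let $q$ be the number of components of $M/F$.

\begin{sublemma}\label{type0}
At most $2q-\varepsilon$ steps have type 0.
\end{sublemma}
\begin{proof}
Let $Y_i$ be the union of the sets $Z_j$ over the steps $j\leq i$ of type
0. This is a separator of $M/F$. Put $\alpha_i=\mu_{W_i}(Y_i)$, so
$\alpha_0=0$. At a step of type 1, $\alpha_i\leq\alpha_{i-1}$. At a step of
type 0, submodularity and \eqref{step} give $\alpha_i\leq\alpha_{i-1}+1$.
If such a step has $Y_i=Y_{i-1}$, then
$e_i\in\cl(Y_{i-1}\cup W_{i-1})$, and so $\alpha_i=\alpha_{i-1}-1$.

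Thus, if $Y_i$ grows at $g$ steps, then at most $2g-\alpha_n$ steps have
type 0. Now $\alpha_n\geq0$ and $g\leq q$. If $g=q$, then $Y_n=C$, so
$C\subseteq P$ and $\alpha_n=\la_{M/S}(C)$. The bound follows.
\end{proof}

Let step $i$ have type 1. By \eqref{step}, $X_i\cap F$ is skew to $E-X_i$.
Also
\begin{equation}\label{oneguts}
F\cap(\cl(X_i)-X_i)=\{e_i\},
\end{equation}
because contracting two elements of this set would reduce $\la(X_i)$ to
zero, forcing $\mu_F(Z_i)=0$.

For each $i$, let $U_i$ be the union of the sets $X_j$ over the steps
$j\leq i$ of type 1. Each corresponding set $X_j\cap F$ is a separator of
$M|(F\cup(E-U_i))$. Hence so is $U_i\cap F$, and
\begin{equation}\label{skew}
r(F\cup(E-U_i))=r(U_i\cap F)+r(E-U_i).
\end{equation}
Call a step $i$ of type 1 \textit{new} if
$X_i\cap F\not\subseteq U_{i-1}$, and \textit{old} otherwise. Each new step
adds to $U_{i-1}$ a component of $M|F$ contained in $S$. The component
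containing $e_n$ is never added. So at most $\omega(S)-1$ steps are new.

\begin{sublemma}\label{overlap}
If step $i$ is old, then $X_i\cap U_{i-1}$ is empty or consists of a single
coloop of $M|(X_i\cup e_i)$.
\end{sublemma}
\begin{proof}
Let $j<i$. By uncrossing and the maximality of $X_i$, either
$X_j\subseteq X_i$ or $|X_i\cap X_j|\leq1$. If $X_i\cap X_j=\{w\}$, then
the flat $E-X_j$ contains $(X_i\cup e_i)-w$, so $w$ is a coloop of
$M|(X_i\cup e_i)$. By Lemma~\ref{coloop}, it remains to show that no step
$j<i$ of type 1 has $X_j\subseteq X_i$.

Suppose that $j$ is the last such step. By \eqref{oneguts}, $e_j\in X_i$.
As step $i$ is old, $e_j\in X_l$ for some step $l<i$ of type 1, and
necessarily $l>j$. By the choice of $j$, we have $X_i\cap X_l=\{e_j\}$.
Then $e_j$ is a coloop of $M|(X_i\cup e_i)$, although it is spanned by
$X_j\subseteq X_i-e_j$. This is a contradiction.
\end{proof}

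\begin{sublemma}\label{old}
At most $2k-2q+a(P)$ steps are old.
\end{sublemma}
\begin{proof}
Let step $i$ be old. By Sublemma~\ref{overlap}, $Z_i$ is obtained from
$X_i$ by removing at most one element, a coloop of $M|(X_i\cup e_i)$. Thus
$\la(Z_i)\leq2$ and $e_i\in\cl(Z_i)$, whence
$\mu_{e_i}(Z_i)=\mu_F(Z_i)=1$. Since $M/e_i$ is connected, \eqref{drop}
gives $\mu_F(Z)=\mu_{e_i}(Z)\geq1$ for every non-empty $Z\subseteq Z_i$.
The function $\mu_F$ is additive over the components of $M/F$, so $Z_i$ is
a proper subset of a single component $K$. We assign step $i$ to $K$.

As $|X_i|\geq2$, Sublemma~\ref{overlap} shows that the flat $E-U_i$ is
properly contained in the flat $E-U_{i-1}$. But
$U_i\cap F=U_{i-1}\cap F$, so \eqref{skew} yields
\[
r_{M/F}(K-U_i)<r_{M/F}(K-U_{i-1}).
\]
Hence a component of rank $\rho$ in $M/F$ is assigned at most $\rho$ steps,
and $\rho\leq2\rho-2$ unless $\rho=1$.

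Suppose that step $i$ is assigned to a component $K$ of rank one. Then
$K\subseteq U_i\subseteq P$. The set $Z_i$ is a proper subset of the
cocircuit $K$, while $X_i$ is a union of cocircuits. So $X_i=Z_i\cup w$ for
some $w\in F$, and $w$ is a coloop of $M|F$. By \eqref{drop},
$r_{M/e_i}(Z_i)=r_{M/F}(Z_i)=1$. As the flat $E-X_i$ contains $e_i$, it
follows that $Z_i\cup e_i$ is a line. Moreover $X_i$ is a rank-3 lobe, and
so a cocircuit. Thus $w\in P$ is attached to $K$. Therefore at most $a(P)$
steps are assigned to components of rank one. Summing over the components
proves the sublemma.
\end{proof}

Adding the three bounds gives
$n\leq(2q-\varepsilon)+(\omega(S)-1)+(2k-2q+a(P))$, as required.
\end{proof}

\section{Proofs of the main theorems.}

We begin with the two theorems that retain a minor.

\begin{proof}[Proof of Theorem~\ref{splitcount}]
Let $C=E-F$, let $P$ be the set of all $N$-contractible elements, and let
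$W_0=J(S)$. To check $(*)$ for a flat $W$, take $e\in S-W$. This element is
non-contractible, so by Lemma~\ref{minor}(i) it lies in the boundary of a
lobe $X\subseteq P$. Lemma~\ref{descent}(ii) gives a lobe $T$ and an
element $y\in S-W$ of $\partial T$. If $T$ is thin, its tip is contractible
and lies in $P$ by Lemma~\ref{minor}(ii). So in all cases
$T\subseteq P\cap(C\cup W)$. By Lemma~\ref{start},
$r(W_0)+a(P)\leq2c+2f$, and Lemma~\ref{count} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{splitter}]
As $N$ is simple, we must decide when $S$ has no contractible element. Put
$A=C\cup\Lambda$ and $R=H-\Lambda$. By Lemma~\ref{filament}, $\Lambda$ and
$R$ are separators of $M|H$, and hence flats, and $C$ is a triad if
$\Lambda\neq\emptyset$. If $r(C)=3$, then
\[
\la(A)\leq3+r(\Lambda)+r(R)-r(M)=2,
\]
so $A$ is spanning or is a lobe. The stated conditions therefore imply that
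no element of $S$ is contractible.

Conversely, suppose that no element of $S$ is contractible. Every special
line in $S$ is then a filament. The elements of its hull are contractible
and, by Lemma~\ref{minor}(ii), $N$-contractible. So this hull lies in $C$,
and equals $C$ because it contains a triad. Thus, for each $e\in S$, we may
apply Lemma~\ref{descent} with $W=\Lambda$ to the lobe given by
Lemma~\ref{minor}(i). Part (i) shows that $S\subseteq\cl(A)$. If
$\Lambda=\emptyset$, then part (ii) and Lemma~\ref{minor}(ii) give a lobe
contained in $C$, and hence equal to $C$. So $r(C)=3$ in all cases.

It remains to rule out the possibility that $A$ spans and some $e\in S$
lies in $R$. In this situation $\Lambda\neq\emptyset$, $|C|=3$ and
$r(R)=\la(A)\leq2$. Choose a lobe $X$ with $e\in\partial X$ and
$R\subseteq\cl(X')$, so that $X\subseteq A$. For each $x\in C$, the set $R$
is a separator of $M|(H\cup x)$. Since $X$ spans $e$, we get
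$|X\cap C|\geq2$. Since $X'$ also spans $e$, we get $e\in\cl(R-e)$. Hence
$R$ is a long line and $r(M)=r(\Lambda)+3$.

Suppose that $C\subseteq X$. As $X$ does not span, some filament in
$\Lambda$ is not contained in $\cl(X)$, and so avoids $X$. Its three
cocircuits show that each element of $C$ is a coloop of $M|(X\cup e)$,
contrary to Lemma~\ref{coloop}. So there is an element $w\in C-X$. Now
$\cl(A-w)$ is a proper flat containing $e$. Thus $(R-e)\cup w$ contains a
cocircuit, which must be the whole set. Lemma~\ref{minor}(ii) gives
$R\subseteq S$. But then $R$ is a special line in $S$, so
$R\subseteq\Lambda$, a contradiction.
\end{proof}

When $N$ is empty, $S=H$, and the conclusion reduces to $H=\Lambda$. Then
$M^*$ consists of the triangle $C$ and $n$ disjoint triads, each forming a
copy of $M(K_4)$ with $C$, where $r(M)=2n+1$. This is the description of
$M(\tilde K_{3,n})$ in \cite[Section~1]{hall}, so we recover
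Theorem~\ref{hall}.

Most of Theorem~\ref{main} is contained in the next lemma.

\begin{lemma}\label{bound}
Let $F$ be a non-empty flat of codimension $k\geq1$, and define $c$ and $f$
as in Theorem~\ref{main}. Then
\[
r(F)\leq2(k+c+f)+\omega(F)-3,
\]
and the inequality is strict if $c\geq1$.
\end{lemma}
\begin{proof}
Let $C=E-F$, and use the notation of Lemma~\ref{start} with $S=F$. Call
$x\in C$ an \textit{anchor} if it is not the tip of a thin lobe contained
in $C$. Any element of $C$ that lies in a triangle is an anchor. If there
is no such element, then $C$ contains no thin lobe. So anchors exist.

For an anchor $x$, condition $(*)$ holds with $P=E-x$ and $W_0=J(F)$.
Indeed, any $e\in F-W$ lies in the boundary of two opposite lobes, one of
which avoids $x$. Apply Lemma~\ref{descent}(ii) to that lobe. In the second
alternative, the tip is contractible and differs from $x$, so it lies in
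$P\cap(C\cup W)$. Lemmas~\ref{start} and~\ref{count} now give
\[
r(F)\leq c+m+a(E-x)+2f+2k+\omega(F)-3.
\]
Since $a(E-x)\leq a(E)\leq c-m$, the first assertion follows.

If $a(E)>0$, then some element is attached to a component of $M/F$. That
component has an element $x$ in a triangle, and for this anchor
$a(E-x)<a(E)$. So the inequality is strict unless $a(E)=0$ and $m=c$.
Assume from now on that $a(E)=0$ and $m=c\geq1$. Then
$\{v_1,\dots,v_m\}$ is a basis of $V$.

\begin{sublemma}\label{trace}
If $(X,e,z)$ is a witness for $L_i$, then $\cl(X)\cap F=L_i$.
\end{sublemma}
\begin{proof}
Otherwise $X\subseteq F$. Take $u\in X-L_i$. By Lemmas~\ref{special}(i)
and~\ref{start}(ii), $u\in V-\{v_1,\dots,v_m\}$. Let $Z$ be a lobe with
$z\in\partial Z$ and $L_i\subseteq\cl(Z)$. By Lemma~\ref{plane},
\begin{equation}\label{sides}
L_i-z\subseteq Z\quad\text{and}\quad X-L_i\subseteq Z'.
\end{equation}
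Let $D$ be the circuit in $\{u,v_1,\dots,v_m\}$. Orthogonality with $X$
gives $v_i\in D$. As $Z$ is a union of cocircuits, $D\cap Z$ also contains
some $v_j$ with $j\neq i$. Note that the long line $L_j$ lies in $\cl(Z)$.
Let $(X_j,e_j,z_j)$ be a witness for $L_j$. By orthogonality,
$u\in X_j-L_j$.

A long line through $u$ would contain both $z$ and $z_j$, by
Lemma~\ref{plane}, and this contradicts Lemma~\ref{start}(i). So
$X=(L_i-e)\cup u$ and $X_j=(L_j-e_j)\cup u$. A circuit through $z$ in
$Z'\cup z$ must therefore contain $u$, and then an element of $L_j$. That
element can only be $z$, again contradicting Lemma~\ref{start}(i).
\end{proof}

Thus each $v_i$ is a coloop of $M|V$, and $V=\{v_1,\dots,v_m\}$. In
particular, the tip of every thin lobe lies in $C$. By Lemmas~\ref{plane}
and~\ref{special} and the sublemma, every special line in $F$ is a filament
or one of the $L_i$. Let $G$ be the flat spanned by $L_2,\dots,L_m$ and the
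filaments in $F$, so $r(G)\leq2(c+f)-2$. Put $L=L_1$, fix a witness
$(X,e,z)$ for $L$, and choose $Z$ as in \eqref{sides}.

Suppose first that $r(Z)=3$. Then $(Z,z,e)$ is also a witness for $L$, and
\[
F\supsetneq F-X\supsetneq F-(X\cup Z)=F-L
\]
is a chain of flats. Hence $L$ is a component of $M|F$. If $F=L$, then
$k\geq2$ and the strict inequality holds. Otherwise put $P=E-L$, $S=F-L$
and $W_0=G$. Since $X'\cap F=S$, Lemma~\ref{descent}(ii), applied to $X'$
and $e$, gives $(*)$. The set $E-L$ spans, so
$\la_{M/S}(C)=r(F)-r(S)=2$. By Lemma~\ref{count},
\[
r(F)-2\leq2(c+f)-2+2k+(\omega(F)-1)-3,
\]
as required.

Now suppose that $r(Z)\geq4$. The flat $A=\cl(Z)-X$ contains $e$ and has
rank $r(Z)-1$. The set $B=\cl(Z')\cup L$ has rank at most $r(Z')+1$, and
$A\cup B=E$. By Lemma~\ref{makelobe}, there is a lobe $Y$ that avoids
$L\cup Z'$ and has $e\in\partial Y$.

We claim that $Z'$ contains an anchor $x$. Take
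$u\in X-L\subseteq C\cap Z'$. If $u$ is not an anchor, then it is the tip
of a thin lobe $T\subseteq C$, and $X=(L-e)\cup u$ by
Lemma~\ref{special}(ii). A circuit through $z$ in $Z'\cup z$ contains $u$,
and hence another element of $T$. This element lies in $C\cap Z'$ and in a
triangle, which proves the claim.

Put $P=E-x$ and $W_0=\cl(G\cup v_1)$, and consider a flat $W$ as in $(*)$.
If $e\in W$, then $J(F)\subseteq W$, and the required lobe was found at the
start of the proof. If $e\notin W$, it is given in the same way by
Lemma~\ref{descent}(ii) applied to $Y$ and $e$. As $r(W_0)\leq2(c+f)-1$,
Lemma~\ref{count} again gives the strict inequality.
\end{proof}

\begin{lemma}\label{small}
In the setting of Lemma~\ref{bound}, suppose that $f=0$ and $k+c=2$. Then
$k=2$ and $r(F)=2$.
\end{lemma}
\begin{proof}
First let $(k,c)=(2,0)$, and put $C=E-F$. Then $F$ contains no special line
and no tip, so Lemma~\ref{descent} applies with $W=\emptyset$. It gives a
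lobe $T_1\subseteq C$ whose boundary meets $F$. Applied to $T_1'$, it gives
a lobe $T_2\subseteq C$ with $|T_1\cap T_2|\leq1$. The flats $E-T_1$ and
$E-T_2$ are incomparable and contain $F$, so they are hyperplanes meeting
in $F$. Thus $T_1$ and $T_2$ are rank-3 cocircuits with union $C$. By
Lemma~\ref{descent}(i), $T_1'$ lies in the plane $\cl(T_2)$, so
$T_1'=T_2$. Hence $T_1\cap T_2=\emptyset$, and $F=\partial T_1$ has rank
two.

Now let $(k,c)=(1,1)$, and let $v$ be the contractible element of $F$.
Lemma~\ref{bound} gives $r(F)\leq\omega(F)$, so $F$ is independent. By the
first paragraph, the complement of the flat $F-v$ is a disjoint union of
cocircuits $T_1$ and $T_2$, say with $v\in T_1$. Then $F$ is the hyperplane
$E-T_2$, so $T_1=\{v\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{splitter}, with $N$ empty, shows that $k+c\geq2$. We prove the
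inequality by induction on $r(M)$. Since $\kappa\geq1$, its right-hand side
is at least two and is non-decreasing in $c$.

Suppose that no component of $M|F$ is a filament, so that
$\kappa=\omega(F)$. If $k+c\geq3$, apply Lemma~\ref{bound}. If $k+c=2$,
then $F$ contains at most one element of any hull. By
Lemma~\ref{filament}(ii), a filament in $F$ would be a component of $M|F$.
So $f=0$, and Lemma~\ref{small} applies.

Now suppose that a filament $L$ is a component of $M|F$. If $r(M)\leq5$,
then $r(F)-2f\leq2$. Otherwise, consider the flat $F-L$ of the 3-connected
matroid $M/L$. It has codimension $k$, and $(M/L)|(F-L)=M|(F-L)$. No hull
meets $L$, so $F-L$ contains the same filaments in $M/L$ as in $M$. Thus
$\kappa$ and $r(F)-2f$ are unchanged, and $c$ does not increase, by
Lemma~\ref{lift}. The inequality follows by induction.

It remains to show that equality can occur. We use two facts. A matroid in
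which every element lies in a triangle has no filament. An edge of a
3-connected graph on at least five vertices is non-contractible exactly
when its ends lie in a 3-vertex cut.

For $(k,c)=(2,0)$, take the separating triangle of $K_5\ba e$. For
$(k,c)=(1,1)$, take the prism with triangles $u_1u_2u_3$ and $v_1v_2v_3$
and matching edges $u_iv_i$. Let $F$ consist of the first triangle,
$u_1v_1$ and $v_2v_3$. Then $r(F)=4$ and $f=1$.

For $c=0$ and $k\geq3$, start with $M^*(K_{3,k})$, whose ground set $F$ is
partitioned into $k$ triangles. Attach a copy of $M(K_4)$ to each of these
by generalized parallel connection. In the resulting 3-connected matroid,
$F$ is a connected flat of rank $2k-2$ and codimension $k$. Each of its
elements lies in the boundary of an added triad. So $c=f=0$ and $\kappa=1$,
and equality holds.

For $c\geq1$ and $k+c\geq3$, put $t=k+c-1$. Take a cycle $R=u_1\dots u_t$,
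or the single edge $R=u_1u_2$ if $t=2$, and join each $u_i$ to a vertex
$h$. For each $i$, add a path $u_ia_ib_iu_{i+1}$, with indices modulo $t$,
and join $a_i$ and $b_i$ to $h$. For $1\leq i<k$, add a further vertex
adjacent to $a_i$, $b_i$ and $h$. This graph is 3-connected, and each edge
lies in a triangle. Let $F$ consist of the edges of $R$ and of the
triangles $ha_ib_i$. Then $F$ is a flat of codimension $k$ and rank $3t-1$,
and $\kappa=t+1$. Its contractible elements are the $c$ independent edges
$a_ib_i$ with $k\leq i\leq t$. Hence $r(F)-\kappa=2t-2=2(k+c)-4$.
\end{proof}

We finish with two further examples. First, join distinct
$i,j\in\{1,\dots,n\}$ whenever $|i-j|\leq3$, where $n\geq6$. In this
3-connected graph the edges $\{i,i+2\}$ form an independent hyperplane,
whose only contractible elements are $\{1,3\}$ and $\{n-2,n\}$. Removing
none, one or both of these gives flats of unbounded rank with $f=0$ and
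$(k,c)=(1,2)$, $(2,1)$ or $(3,0)$. So the term $\kappa$ is needed as soon
as $k+c=3$.

Second, the constant in Theorem~\ref{splitcount} cannot be lowered. For
$k\geq2$, partition $M^*(K_{3,k+1})$ into $k+1$ triangles. Attach $M(K_4)$
to each of the first $k$, and attach $N=F_7$ to the last. Let $F$ be the
complement of the $k$ added triads. Contracting an element of the Fano
plane leaves a regular matroid, while contracting any other element keeps
the plane. Thus $S$ is the union of the first $k$ triangles, and we have
$r(S)=2k$, $\omega=1$ and $c=f=0$.

\end{document}
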